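\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fw}{\rightsquigarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title{Topological speedups of Cantor $\Z^d$-actions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a minimal $\Z^a$-action and $S$ a free $\Z^b$-action on Cantor sets, and let $C\subseteq\Z^a$ be any cone. We prove that $S$ is conjugate to a $C$-speedup of $T$ if and only if some homeomorphism carries every $T$-invariant measure to an $S$-invariant measure. This was known for minimal systems with $a=b=1$ (Ash and Ormes) and for odometers with $b=1$ (Johnson and McClendon). The result proves the conjecture of Johnson and McClendon for $b\ge2$, and it removes the odometer hypothesis from both systems. The proof also applies when $\Z^b$ is replaced by a finitely generated virtually nilpotent group and $\Z^a$ by an amenable group acting with comparison. Its main ingredient is an order-preserving version of the orthogonal marker construction.
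\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are Cantor sets, groups act by homeomorphisms, and $\M(T)$ is the set of invariant Borel probability measures of an action $T$.

Let $T$ be an action of a group $\Gamma$ on $X$. An action $S'$ of a group $H$ on $X$ is a \emph{speedup} of $T$ if there is a map $p:X\times H\to\Gamma$, the \emph{speedup cocycle}, such that
\[
S'^{\,g}x=T^{p(x,g)}x,\qquad p(x,g'g)=p(S'^{\,g}x,g')\,p(x,g)
\]
for all $x,g,g'$. No continuity of $p$ is required. A \emph{cone} in $\Z^a$ is the set of lattice points of a nonempty open convex cone contained in $\R^a\setminus\{0\}$. (In \cite{JM} this real cone is bounded by $a$ hyperplanes.) If $\Gamma=\Z^a$, $H=\Z^b$ and $C\subseteq\Z^a$ is a cone, then $S'$ is a \emph{$C$-speedup} of $T$ if it has a speedup cocycle with $p(x,e_j)\in C$ for all $x$ and all standard basis vectors $e_j$.

\subsection*{Previous results}
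In the measurable category, one free ergodic system can be sped up to any other. This is due to Arnoux, Ornstein and Weiss \cite{AOW} for $\Z$, and to Johnson and McClendon \cite{JM14} for $\Z^d$. In the topological category the best known results are as follows.

\begin{itemize}
\item Let $a=b=1$, and let $T$ on $X$ and $S$ on $Y$ be minimal. Ash \cite{Ash} and Ash and Ormes \cite{AO} proved that $S$ is conjugate to a $\Z_{>0}$-speedup of $T$ if and only if some homeomorphism $F:X\to Y$ satisfies $F_*\M(T)\subseteq\M(S)$.
\item Johnson and McClendon proved that this condition is necessary for all $a,b$ \cite[Theorem A]{JM}. They proved that it is sufficient, for every cone, when $T$ is a free $\Z^a$-odometer and $S$ is a $\Z$-odometer \cite[Theorem C]{JM}. For odometers the condition is the same as orbit equivalence.
\item If $F_*\M(T)=\M(S)$ for two free minimal actions, then Giordano, Matui, Putnam and Skau \cite{GMPS} provide an orbit equivalence. This gives a speedup, but with no control on the direction of the cocycle.
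\end{itemize}

At the end of \cite[\S4]{JM}, Johnson and McClendon raise two problems. They ask for their theorem to be extended to arbitrary minimal $\Z^a$-actions $T$, and they conjecture that it holds when $S$ is an odometer with $b\ge2$. To our knowledge both problems have remained open. The recent work of Jiao \cite{Jiao} disproves a different conjecture of \cite{JM}, which concerns bounded speedups.

\subsection*{New results}
We solve both problems at once. Say that a $\Z^b$-action $S$ has a \emph{positive period} if $S^v=\id$ for some $v\in\Z_{\ge0}^b\setminus\{0\}$. A free action has none.

For a minimal action $T$ on $X$, let $G(T)$ be the quotient of $C(X,\Z)$ by the functions having integral zero for every $\mu\in\M(T)$. Its positive cone is the image of the nonnegative functions, and its unit is the class of $1$. Following \cite{AO}, a positive unital epimorphism $\pi$ of such groups is \emph{exhaustive} if, whenever $\xi\ge0$ and $0<\zeta<\pi(\xi)$, there is $\xi'$ with $0<\xi'<\xi$ and $\pi(\xi')=\zeta$.

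\begin{theorem}\label{thm:main}
Let $a,b\ge1$, let $T$ be a minimal $\Z^a$-action on $X$, and let $C\subseteq\Z^a$ be any cone. Let $S$ be a $\Z^b$-action on $Y$ which is either free, or minimal with no positive period. The following are equivalent.
\begin{enumerate}
\item $S$ is conjugate to a $C$-speedup of $T$.
\item $S$ is conjugate to a speedup of $T$.
\item There is a homeomorphism $F:X\to Y$ with $F_*\M(T)\subseteq\M(S)$.
\end{enumerate}
If $S$ is minimal, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item There is an exhaustive positive unital epimorphism $G(S)\to G(T)$.
\end{enumerate}
\end{theorem}

The new content is the implication (3)$\Rightarrow$(1). When $T$ is free, no $C$-speedup of $T$ has a positive period $v$, because $p(x,v)\in C$ is nonzero. So for a free minimal $T$ the theorem determines \emph{all} minimal $C$-speedups and \emph{all} free $C$-speedups up to conjugacy, and the answer does not depend on $C$. In general the cocycle cannot be bounded. For instance, if $S$ is free and $b>a$, a bounded cocycle would give a Lipschitz injection $\Z^b\to\Z^a$.

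\begin{corollary}\label{cor}
Let $T$ on $X$ and $S$ on $Y$ be free minimal actions of $\Z^a$ and $\Z^b$, and let $C\subseteq\Z^a$ be any cone.
\begin{enumerate}
\item[(a)] If $T$ and $S$ are orbit equivalent, then $S$ is conjugate to a $C$-speedup of $T$. In particular, the conjecture of \cite[\S4]{JM} is true.
\item[(b)] The converse holds if $T$ and $S$ have the same finite number of ergodic measures, for example if both are odometers.
\item[(c)] There is a minimal homeomorphism $R$ of $Y$ with $\M(R)=\M(S)$ such that $S^{e_j}y$ lies in the forward $R$-orbit of $y$ for all $y$ and $j$.
\end{enumerate}
\end{corollary}

We deduce Theorem~\ref{thm:main} from a more general and more precise statement. An action $T$ of $\Gamma$ on $X$ has \emph{comparison} if, whenever $A,B$ are nonempty clopen sets with $\mu(A)<\mu(B)$ for all $\mu\in\M(T)$, there is a locally constant $\gamma:A\to\Gamma$ such that $x\mapsto T^{\gamma(x)}x$ is an injection of $A$ into $B$.

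An \emph{axis} of a subsemigroup $C\subseteq\Gamma$ is an element $u\in\Gamma$ such that, for each $\gamma\in\Gamma$, both $\gamma u^k$ and $u^k\gamma$ lie in $C$ for all large $k$. Every element of a cone in $\Z^a$ is an axis of it. The same is true of the semigroup $\{\gamma:\lambda(\gamma)>\eps|\gamma|\}$, where $\lambda:\Gamma\to\R$ is a homomorphism, $|\cdot|$ is a word length and $\eps\ge0$.

Fix compatible metrics $d_X,d_Y$. The set of homeomorphisms $Y\to X$ is complete in the metric
\[
\dist(h,h')=\sup_y d_X(hy,h'y)+\sup_x d_Y(h^{-1}x,h'^{-1}x).
\]

\begin{theorem}\label{thm:general}
Let $T$ be a minimal action with comparison of a countable amenable group $\Gamma$ on $X$. Let $C\subseteq\Gamma$ be a subsemigroup with an axis $u$ such that $T^u$ has no periodic points.

Let $S$ be a free action on $Y$ of a finitely generated virtually nilpotent group $H$. Let $V\subseteq H$ be a nonempty finite set on which some homomorphism $\ell:H\to\R$ is strictly positive.

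Suppose $f:Y\to X$ is a homeomorphism with $(f^{-1})_*\M(T)\subseteq\M(S)$, and let $\eta>0$. Then there is a homeomorphism $h:Y\to X$ such that:
\begin{enumerate}
\item[(i)] $hSh^{-1}$ is a speedup of $T$, with a cocycle satisfying $p(x,v)\in C$ for all $x\in X$ and $v\in V$;
\item[(ii)] $\dist(h,f)\le\eta$, and $(h^{-1})_*\mu=(f^{-1})_*\mu$ for all $\mu\in\M(T)$.
\end{enumerate}
\end{theorem}

\subsection*{Results used}
We use the following published results. The last two are needed only for condition (4) and for Corollary~\ref{cor}.

\begin{itemize}
\item[(E1)] (Bass \cite{Bass}, Guivarc'h \cite{Gui}.) For a word length on a finitely generated virtually nilpotent group, there are $\kappa\ge1$ and $r\ge0$ such that $\kappa^{-1}(1+R)^r\le\#\{g:|g|\le R\}\le\kappa(1+R)^r$ for all $R\ge0$.
\item[(E2)] (Downarowicz and Zhang \cite[Theorem 6.33 and Proposition 6.18]{DZ}.) Every Cantor action of a finitely generated group of subexponential growth has comparison. In particular this holds for $\Z^a$.
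\item[(E3)] (Giordano, Matui, Putnam and Skau \cite{GMPS}.) Every minimal Cantor action of a finitely generated abelian group is orbit equivalent to a minimal $\Z$-action. Free minimal actions $T,S$ of $\Z^a,\Z^b$ are orbit equivalent if and only if $F_*\M(T)=\M(S)$ for some homeomorphism $F$.
\item[(E4)] (Ash and Ormes \cite[Main Theorem 1]{AO}.) Conditions (3) and (4) of Theorem~\ref{thm:main} are equivalent for minimal $\Z$-actions.
\end{itemize}

By a recent preprint of Glasner and Liu \cite{GL}, the comparison hypothesis in Theorem~\ref{thm:general} holds for all countably infinite amenable groups. We do not use this.

\subsection*{Method}
The obstacle identified in \cite{JM} is that, for $b\ge2$, the boundaries of nested Kakutani--Rokhlin towers converge to an uncountable set on which the speedup is left undefined. We use towers that are \emph{not} nested, chosen so that any two points of an orbit lie in a common column at all but finitely many stages. Such towers originate in the orthogonal marker construction of Gao and Jackson \cite{GJ}, extended to nilpotent groups by Schneider and Seward \cite{SS}. We borrow from \cite{GJ} the idea of adjusting each new partition at all smaller scales.

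The new point, proved in Section~\ref{sec:round}, is that the towers can be made monotone with respect to all elements of $V$ simultaneously. Section~\ref{sec:forward} shows that clopen sets of equal measure can be matched in the direction of $C$. Section~\ref{sec:limit} constructs $h$ as a limit. Each stage discards the part of the previous stage that is cut by the new towers, and each pair of points is affected only finitely often.

\subsection*{Conventions}
We write $\gamma x=T^\gamma x$ and $gy=S^gy$. We use two standard facts.

\begin{lemma}\label{lem:marker}
Let a group act on a Cantor set $\Omega$, and let $E$ be a finite symmetric set of group elements, none of which has a fixed point. Call $A\subseteq\Omega$ \emph{separated} if $A\cap EA=\emptyset$. Then $\Omega$ has a finite partition into separated clopen sets, and there is a separated clopen set $M$ with $M\cup EM=\Omega$.
\end{lemma}

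\begin{proof}
Each point has a separated clopen neighbourhood, so compactness gives the partition $\Omega_1,\dots,\Omega_q$. Put $M_1=\Omega_1$, $M_{i+1}=M_i\cup(\Omega_{i+1}\setminus EM_i)$ and $M=M_q$.
\end{proof}

\begin{lemma}\label{lem:mp}
Let $T$ be an action of a countable group $\Gamma$ on $X$. Let $\tau:A\to B$ be a homeomorphism between clopen sets, with $\tau(x)\in\Gamma x$ for all $x\in A$. Then $\mu(\tau E)=\mu(E)$ for all $\mu\in\M(T)$ and all Borel $E\subseteq A$.
\end{lemma}

\begin{proof}
Enumerate $\Gamma$, and partition $E$ into Borel sets $E_\gamma$ according to the first $\gamma$ with $\tau(x)=\gamma x$. Then $\tau E$ is the disjoint union of the sets $\gamma E_\gamma$.
\end{proof}

\section{Monotone roundings}\label{sec:round}

In this section $H,S,V,\ell$ are as in Theorem~\ref{thm:general}. Fix a finite symmetric generating set of $H$ containing $V$, with word length $|\cdot|$. Rescale $\ell$ so that its maximum on the generating set is $1$, attained at a generator $s$. Then $|\ell(g)|\le|g|$ for all $g$. Since the action is free, we may define
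\[
d(y,gy)=|g|,\qquad \ell(y,gy)=\ell(g).
\]
On each orbit $d$ is a metric, and
\[
\ell(y,y'')=\ell(y,y')+\ell(y',y''),\qquad |\ell(y,y')|\le d(y,y').
\]
Put $d=\infty$ between different orbits, and let $B(y,R)=\{y':d(y,y')\le R\}$. In this section all distances refer to $d$.

A \emph{rounding} is a map $c:Y\to Y$ of the form $c(y)=\alpha(y)y$, where $\alpha:Y\to H$ is locally constant. A composition of roundings is a rounding. The fibres of a rounding are finite and have uniformly bounded diameter. For each $g\in H$, the set $\{y:c(gy)=c(y)\}=\{y:\alpha(gy)g=\alpha(y)\}$ is clopen.

\begin{theorem}\label{thm:round}
There are roundings $c_1,c_2,\dots$ with the following properties.
\begin{enumerate}
\item[(R1)] For all $n$, $y\in Y$ and $v\in V$, either $c_n(y)=c_n(vy)$ or $\ell(c_n(y),c_n(vy))>0$.
\item[(R2)] If $y,y'$ lie in the same orbit, then $c_n(y)=c_n(y')$ for all but finitely many $n$.
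\end{enumerate}
\end{theorem}

\subsection{Markers at distinct heights}
For each $t\ge1$ there is an integer $Q(t)\ge1$ such that, for every $L\ge1$, a ball of radius $tL$ contains at most $Q(t)$ points with pairwise distances greater than $L$. Indeed, the balls of radius $L/2$ around such points are disjoint and lie in a ball of radius $(t+1)L$. By (E1), any integer $Q(t)\ge\kappa^2(2t+2)^r$ therefore works.

In the next lemma it is essential that $\delta$ does not depend on $L$.

\begin{lemma}\label{lem:heights}
For each $K\ge1$ there is $\delta=\delta(K)\in(0,1]$ such that, for each integer $L\ge1/\delta$, there is a clopen set $M\subseteq Y$ satisfying:
\begin{enumerate}
\item[(M1)] $M$ meets $B(y,2L)$ for every $y\in Y$;
\item[(M2)] if $m,m'\in M$ are distinct and $d(m,m')\le KL$, then $|\ell(m,m')|\ge\delta L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=Q(K+2)$ and $\delta=1/(4Q)$. By Lemma~\ref{lem:marker} there is a clopen set $M'$ which meets every ball of radius $L$ and whose distinct points are at distance greater than $L$. By the same lemma, $M'$ has a clopen partition $Z_1,\dots,Z_q$ such that distinct points of any one $Z_i$ are at distance greater than $(K+2)L$.

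We move each $m\in M'$ to a point $m^*=s^{j(m)}m$, treating $Z_1,\dots,Z_q$ in turn. For $m\in Z_i$, let $j(m)$ be the least $j\in\{0,\dots,L\}$ such that
\[
|\ell(z^*,s^jm)|\ge\delta L\quad\text{for all } z\in(Z_1\cup\dots\cup Z_{i-1})\cap B(m,(K+2)L).
\]
There are at most $Q$ such points $z$. Since $\ell(z^*,s^jm)=\ell(z^*,m)+j$, each of them excludes at most $2\delta L+1$ values of $j$. As $Q(2\delta L+1)=L/2+Q\le L$, a suitable $j$ exists.

By induction on $i$, the function $m\mapsto j(m)$ is locally constant. So $M=\{m^*:m\in M'\}$ is clopen. Property (M1) follows from $d(m,m^*)\le L$. If $z^*\ne m^*$ and $d(z^*,m^*)\le KL$, then $0<d(z,m)\le(K+2)L$. Thus $z$ and $m$ lie in different sets $Z_i$, and the choice made for the later one gives (M2).
\end{proof}

\subsection{One scale}
Call a pair $(y,y')$ of points in one orbit \emph{$\eps$-steep} if $\ell(y,y')\ge\eps\, d(y,y')$. The case $y=y'$ is allowed.

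Given $\eps\in(0,1/2]$, define
\begin{equation}\label{eq:const}
K=40/\eps,\qquad \delta=\delta(K),\qquad \eps'=\delta/K,\qquad N=\lfloor K/\delta\rfloor+1.
\end{equation}
These numbers depend only on $\eps$, and $\eps'\in(0,1/2]$. Given also an integer $L\ge1/\delta$, take $M$ from Lemma~\ref{lem:heights} and put
\begin{equation}\label{eq:const2}
D=10L/\eps,\qquad \sigma(m,y)=\ell(m,y)-\eps\, d(m,y),
\end{equation}
where $m$ and $y$ are in the same orbit. Note that $L\le D$ and $KL=4D$.

\begin{lemma}\label{lem:scale}
Every ball of radius $2D$ contains at most $N$ points of $M$. Moreover, for each locally constant $t:M\to[0,L]$ there is a rounding $\rho$ such that:
\begin{enumerate}
\item[(a)] $d(y,\rho(y))\le D$ for all $y$;
\item[(b)] if $(y,y')$ is $\eps$-steep and $d(y,y')\le L$, then $(\rho(y),\rho(y'))$ is $\eps'$-steep and $d(\rho(y),\rho(y'))\le3D$;
\item[(c)] if $R\le L$ and $\rho$ is not constant on $B(y,R)$, then some $m\in M\cap B(y,2D)$ satisfies $|\sigma(m,y)-t(m)|\le2R$.
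\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\ell(m,y)$ for $m\in M\cap B(y,2D)$ lie in $[-2D,2D]$. By (M2) they differ pairwise by at least $\delta L$. This gives the first assertion.

Call a point $m\in M$ in the orbit of $y$ \emph{eligible for $y$} if $\sigma(m,y)\ge t(m)$. Let $\rho(y)$ be the eligible point $m$ for which $\ell(m,y)$ is least.

We check that this is well defined. By (M1) there is $m\in M$ within distance $2L$ of $s^{-8L}y$. It satisfies $6L\le\ell(m,y)\le10L$ and $d(m,y)\le10L$. So $\sigma(m,y)\ge L$, and $m$ is eligible. Every eligible $m$ with $\ell(m,y)\le10L$ has $d(m,y)\le D$, because $\sigma(m,y)\ge0$. Hence the minimum is attained, and only within the finite set $B(y,D)$. By (M2) it is attained at a unique point. This also proves (a). The group element taking $y$ to $\rho(y)$ is determined by which of the points $gy$, $|g|\le D$, lie in $M$, and by the values of $t$ at those points. So $\rho$ is a rounding.

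(b) We have $d(\rho(y),\rho(y'))\le2D+L\le3D\le KL$. For $m\in M$ in the orbit of $y$, the triangle inequality gives
\[
\sigma(m,y')\ge\sigma(m,y)+\ell(y,y')-\eps\, d(y,y')\ge\sigma(m,y).
\]
So $\rho(y)$ is eligible for $y'$, and therefore
\[
\ell(\rho(y),\rho(y'))=\ell(\rho(y),y')-\ell(\rho(y'),y')\ge0 .
\]
If $\rho(y)\ne\rho(y')$, then (M2) improves this to
\[
\ell(\rho(y),\rho(y'))\ge\delta L=\eps'KL\ge\eps' d(\rho(y),\rho(y')).
\]

(c) Suppose there is no such $m$. For $y'\in B(y,R)$ we have $|\sigma(m,y')-\sigma(m,y)|\le2R$. So the set $J$ of points of $M\cap B(y,2D)$ eligible for $y'$ is the same for all $y'\in B(y,R)$. By (a), $\rho(y')\in J$. Thus $\rho(y')$ is the unique point of $J$ minimizing $\ell(m,y')=\ell(m,y)+\ell(y,y')$. This point does not depend on $y'$, so $\rho$ is constant on $B(y,R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

\emph{Constants.} Put $\eps_1=\min\{1/2,\min_{v\in V}\ell(v)\}$. Given $\eps_k$, let $K_k,\delta_k,\eps_{k+1},N_k$ be the numbers $K,\delta,\eps',N$ given by \eqref{eq:const} for $\eps=\eps_k$. These sequences are fixed before any scale is chosen.

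Next put $R_1=1$. Given $R_k$, choose an integer $L_k$ and define $D_k$ and $R_{k+1}$ so that
\[
L_k\ge\max\{1/\delta_k,\ 5R_kN_{k+1}\},\qquad D_k=10L_k/\eps_k,\qquad R_{k+1}=4D_k .
\]
Thus $R_k\le L_k\le D_k$. Let $M_k$ and $\sigma_k$ be the set $M$ and the function in \eqref{eq:const2} for the parameters $\eps_k,L_k$.

\emph{Construction.} For $1\le k\le n$ we define a locally constant function $t^n_k:M_k\to[0,L_k]$, roundings $\rho^n_k$ and $c^n_k$, and a clopen set $A^n_k$. The definition is by recursion on $n-k$. Put
\begin{equation}\label{eq:t}
t^n_k(m)=5R_k\cdot\min\bigl\{N_{k+1},\ \#\{j:\ k<j\le n,\ m\in A^j_{k+1}\}\bigr\}.
\end{equation}
In particular $t^k_k=0$. Let $\rho^n_k$ be the rounding given by Lemma~\ref{lem:scale} for $\eps_k,L_k,M_k$ and $t^n_k$. Set
\[
c^n_k=\rho^n_n\circ\dots\circ\rho^n_{k+1}\circ\rho^n_k,\qquad
A^n_k=\{y:\ c^n_k\text{ is not constant on }B(y,R_k)\}.
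\]
Finally put $c_n=c^n_1$.

\emph{Proof of (R1).} The pair $(y,vy)$ is $\eps_1$-steep, and its points are at distance $R_1=1$. By Lemma~\ref{lem:scale}(b), $\rho^n_k$ sends an $\eps_k$-steep pair at distance at most $R_k$ to an $\eps_{k+1}$-steep pair at distance at most $R_{k+1}$. Hence $(c_n(y),c_n(vy))$ is $\eps_{n+1}$-steep, which gives (R1).

\emph{Proof of (R2).} We claim that for all $1\le k\le n$ and $y\in Y$,
\begin{equation}\label{eq:count}
\#\{j:\ k\le j\le n,\ y\in A^j_k\}\le N_k .
\end{equation}
Fix $n$ and use downward induction on $k$. The case $k=n$ is trivial. Let $k<n$, assume \eqref{eq:count} for $k+1$ at all points, and fix $y$.

Suppose $k\le j\le n$ and $y\in A^j_k$. Then $\rho^j_k$ is not constant on $B(y,R_k)$. By Lemma~\ref{lem:scale}(c) we can choose $m_j\in M_k\cap B(y,2D_k)$ with
\begin{equation}\label{eq:wall}
|\sigma_k(m_j,y)-t^j_k(m_j)|\le2R_k .
\end{equation}
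If $j>k$, then $c^j_k=c^j_{k+1}\circ\rho^j_k$, so $c^j_{k+1}$ is not constant on
\[
\rho^j_k(B(y,R_k))\subseteq B(y,2D_k)\subseteq B(m_j,4D_k)=B(m_j,R_{k+1}).
\]
Hence $m_j\in A^j_{k+1}$ whenever $j>k$.

Suppose two of these indices $i<j$ have $m_i=m_j=m$. By the induction hypothesis, the minimum in \eqref{eq:t} equals its second argument for both $t^i_k(m)$ and $t^j_k(m)$. Since $m\in A^j_{k+1}$, it follows that $t^j_k(m)\ge t^i_k(m)+5R_k$. But \eqref{eq:wall} gives $|t^j_k(m)-t^i_k(m)|\le4R_k$, a contradiction. So $j\mapsto m_j$ is an injection into $M_k\cap B(y,2D_k)$, which has at most $N_k$ points. This proves \eqref{eq:count}.

Take $k=1$. For every $y$, the map $c_n$ is constant on $B(y,1)$ for all but at most $N_1$ values of $n$. Any two points of an orbit are joined by a finite path with steps of length $1$, so (R2) follows. \qed

\subsection{Orders on the orbits}\label{sec:orders}
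Put $c_0=\id$, which also satisfies (R1). Regard $Y$ as a subset of $\R$. For $y,y'$ in one orbit, write $y\prec y'$ if $\ell(y,y')>0$, or if $\ell(y,y')=0$ and $y$ is the smaller real number. This is a strict linear order on each orbit.

For a rounding $c$ and $g\in H$, the set $\{y:c(y)\prec c(gy)\}$ is clopen. Indeed, locally $c(y)=g_1y$ and $c(gy)=g_2y$ with $g_1,g_2$ fixed. If $g_1\ne g_2$, the real difference $g_1y-g_2y$ never vanishes, so its sign is locally constant.

For $n\ge0$ and distinct $y,y'$ in one orbit, define
\[
y<_ny'\iff c_j(y)\prec c_j(y')\text{ for the largest $j\le n$ with }c_j(y)\ne c_j(y').
\]
Define $y<_\infty y'$ in the same way, without the restriction $j\le n$. This makes sense by (R2). All these relations are lexicographic, so they are strict linear orders on each orbit. For finite $n$ put
\[
P_n=\{(y,y'):\ c_n(y)=c_n(y'),\ y<_ny'\},\qquad U_n(g)=\{y:\ (y,gy)\in P_n\}.
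\]

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item[(a)] Each $U_n(g)$ is clopen, and for fixed $n$ it is empty for all but finitely many $g$. Hence $P_n$ is compact. Also $P_0=\emptyset$.
\item[(b)] On a fibre of $c_{n+1}$, the orders $<_{n+1}$ and $<_n$ agree. The intersections of this fibre with the fibres of $c_n$ are intervals of it.
\item[(c)] If $y<_\infty y'$, then $(y,y')\in P_n$ for all large $n$.
\item[(d)] We have $y<_\infty vy$ for all $y\in Y$ and $v\in V$, and $<_\infty$ has order type $\Z$ on each orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the properties of roundings noted above. Part (b) is immediate from the definition of $<_n$, and (c) follows from (R2). The first assertion of (d) follows from (R1). It shows that no orbit has a largest or smallest point.

It remains to show that bounded intervals are finite. Let $y<_\infty y'$, and choose $n$ with $c_j(y)=c_j(y')$ for all $j\ge n$. Suppose $y<_\infty z<_\infty y'$. If $c_j(z)\ne c_j(y)$ for some $j\ge n$, then for the largest such $j$ we get $c_j(y)\prec c_j(z)\prec c_j(y')=c_j(y)$, which is impossible. So $z$ lies in the fibre of $c_n$ containing $y$, and this fibre is finite.
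\end{proof}

\section{Matching clopen sets in the direction of $C$}\label{sec:forward}

Let $\Gamma,T,C,u$ be as in Theorem~\ref{thm:general}. In this section $\mu$ ranges over the nonempty compact set $\M(T)$. Write
\[
x\fw x'\iff x'=\gamma x\text{ for some }\gamma\in C .
\]
This relation is transitive, since $C$ is a semigroup. A map $\tau$ is \emph{forward} if $x\fw\tau(x)$ for every $x$ in its domain.

\begin{lemma}\label{lem:into}
Let $A,B\subseteq X$ be clopen, with $\mu(A)<\mu(B)$ for all $\mu$. Then there are homeomorphisms $\tau_+,\tau_-$ from $A$ onto clopen subsets of $B$ such that $\tau_+$ and $\tau_-^{-1}$ are forward.
\end{lemma}

\begin{proof}
By compactness there is $n\ge1$ with $\mu(B)-\mu(A)>1/n$ for all $\mu$. Apply Lemma~\ref{lem:marker} to $E=\{u^i:0<|i|\le n\}$. We obtain a clopen set $W$ such that $W,uW,\dots,u^nW$ are disjoint and $\bigcup_{|i|\le n}u^iW=X$. Put $A'=A\cup W$. Then $\mu(A')<\mu(B)$ for all $\mu$. Every $T^u$-orbit visits $A'$ with bounded gaps in both directions. So the first return map $\Theta$ of $T^u$ to $A'$ is a homeomorphism of $A'$, and its return time is locally constant.

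By comparison there is an injection $\tau:A'\to B$ of the form $\tau(x)=\gamma(x)x$, with $\gamma$ locally constant. Since $\gamma$ takes finitely many values, there is $k_0\ge1$ such that $\gamma(x)u^k\in C$ for all $x\in A'$ and $k\ge k_0$. Put $\tau_+=\tau\circ\Theta^{k_0}|_A$. For each $x$ we have $\Theta^{k_0}x=u^kx$ with $k\ge k_0$, so $\tau_+$ is forward. It is injective and locally given by group elements. Hence it is a homeomorphism onto a clopen set.

For $\tau_-$, apply the same argument to the semigroup $C^{-1}$, which has the axis $u^{-1}$.
\end{proof}

The next lemma supplies the matching property that \cite[\S4]{JM} lacked for general $T$. For $\Z$-actions it is due to Ash \cite{Ash}. Its deduction from Lemma~\ref{lem:into} is the back-and-forth argument of Glasner and Weiss \cite{GW}.

\begin{lemma}\label{lem:onto}
Let $A,B\subseteq X$ be nonempty clopen sets with $\mu(A)=\mu(B)$ for all $\mu$. Then there is a forward homeomorphism of $A$ onto $B$.
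\end{lemma}

\begin{proof}
We use two consequences of minimality. Finitely many translates of any nonempty clopen set cover $X$, so its measure is bounded below by a positive constant, uniformly in $\mu$. All orbits are infinite, so a small clopen neighbourhood of a point has many disjoint translates, and its measure is small uniformly in $\mu$.

Fix $x_A\in A$. Choose a finite $E\subseteq\Gamma$ with $X=\bigcup_{\gamma\in E}\gamma^{-1}B$, and then $k$ with $Eu^k\subseteq C$. For some $\gamma\in E$ the point $x_B=\gamma u^kx_A$ lies in $B$, and $x_A\fw x_B$.

We construct clopen sets $A=A_0\supseteq A_1\supseteq\cdots$ containing $x_A$ and $B=B_0\supseteq B_1\supseteq\cdots$ containing $x_B$, with $\mu(A_n)=\mu(B_n)$ for all $\mu$, together with forward homeomorphisms
\[
\tau_n:A_n\setminus A_{n+1}\to B_n\setminus B_{n+1}.
\]
Suppose $n$ is even. Choose a clopen neighbourhood $A_{n+1}\subseteq A_n$ of $x_A$ of diameter less than $2^{-n}$. Choose a clopen neighbourhood $W\subseteq B_n$ of $x_B$ with $\mu(W)<\mu(A_{n+1})$ for all $\mu$. Then $\mu(A_n\setminus A_{n+1})<\mu(B_n\setminus W)$ for all $\mu$. Let $\tau_n$ be the map $\tau_+$ of Lemma~\ref{lem:into} for these two sets, and let $B_{n+1}$ be the complement of its image in $B_n$. By Lemma~\ref{lem:mp}, $\mu(B_{n+1})=\mu(A_{n+1})$. When $n$ is odd, exchange the roles of $A$ and $B$, and take $\tau_n=\tau_-^{-1}$.

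The sets $A_n$ and $B_n$ shrink to $x_A$ and $x_B$. So the maps $\tau_n$, together with $x_A\mapsto x_B$, form a forward bijection $A\to B$. It is clearly continuous away from $x_A$. It is continuous at $x_A$ because it maps each $A_n$ onto $B_n$. By compactness it is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:limit}

We use the notation of Section~\ref{sec:orders}. For $\mu\in\M(T)$ put $\nu_\mu=(f^{-1})_*\mu$. By hypothesis $\nu_\mu$ is $S$-invariant.

We construct homeomorphisms $h_n:Y\to X$ and $\phi_n:Y\to Y$, with $h_0=f$ and $h_{n+1}=h_n\circ\phi_n$, such that for all $n\ge0$:
\begin{enumerate}
\item[(I$_n$)] $(h_n)_*\nu_\mu=\mu$ for all $\mu\in\M(T)$;
\item[(II$_n$)] $h_n(y)\fw h_n(y')$ for all $(y,y')\in P_n$;
\item[(III$_n$)] $\phi_n(U_j(g))=U_j(g)$ for all $j\le n$ and $g\in H$;
\item[(IV$_n$)] $\phi_n(gy)=g\phi_n(y)$ for all $g\in H$ and $y\in U_n(g)\cap U_{n+1}(g)$;
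\item[(V$_n$)] $\dist(h_{n+1},h_n)\le2^{-n-1}\eta$.
\end{enumerate}
Condition (I$_0$) is the definition of $\nu_\mu$, and (II$_0$) is vacuous. Assume that $h_n$ satisfies (I$_n$) and (II$_n$). Steps 1 and 2 construct $\phi_n$.

\subsection*{Step 1: towers}
The sets $\{z:c_{n+1}(gz)=z\}$, $g\in H$, are clopen. Only finitely many of them are nonempty, and their union is $c_{n+1}(Y)$. Using Lemma~\ref{lem:order}(a), we can therefore partition $c_{n+1}(Y)$ into finitely many nonempty clopen \emph{bases} $Z$, each with a list $g_1,\dots,g_q\in H$, such that:
\begin{itemize}
\item for every $z\in Z$, the fibre $c_{n+1}^{-1}(z)$ consists of the points
\[
g_1z<_{n+1}g_2z<_{n+1}\dots<_{n+1}g_qz;
\]
\item the equivalence relation on $\{1,\dots,q\}$ defined by $c_n(g_iz)=c_n(g_{i'}z)$ does not depend on $z\in Z$.
\end{itemize}
Call the classes of this relation \emph{blocks}. By Lemma~\ref{lem:order}(b), the blocks are intervals of $\{1,\dots,q\}$, and
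\begin{equation}\label{eq:block}
(g_iz,g_{i+1}z)\in P_n\quad\text{for all $z\in Z$, if $i$ and $i+1$ are in the same block.}
\end{equation}

The clopen sets $g_iZ$, over all bases and indices, partition $Y$. Call them \emph{levels}. After subdividing the bases, we may assume that:
\begin{itemize}
\item each level is contained in or disjoint from each $U_j(g)$ with $j\le n$ (there are only finitely many such sets);
\item each level has $d_Y$-diameter at most $2^{-n-2}\eta$, and its image under $h_n$ has $d_X$-diameter at most $2^{-n-2}\eta$.
\end{itemize}

\subsection*{Step 2: linking consecutive blocks}
Fix a base $Z$. Put $X_i=h_n(g_iZ)$, and define homeomorphisms
\[
\psi_i:Z\to X_i,\qquad \psi_i(z)=h_n(g_iz).
\]
By (I$_n$) and the $S$-invariance of $\nu_\mu$,
\begin{equation}\label{eq:psi}
\mu(\psi_iE)=\nu_\mu(E)\quad\text{for all Borel $E\subseteq Z$ and all $\mu\in\M(T)$.}
\end{equation}
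In particular $\mu(X_i)=\mu(X_{i+1})$ for all $\mu$. Lemma~\ref{lem:onto} gives forward homeomorphisms $\tau_i:X_i\to X_{i+1}$ for $1\le i<q$. Define homeomorphisms $\theta_i$ of $Z$ by $\theta_1=\id$ and
\[
\theta_{i+1}=
\begin{cases}
\theta_i&\text{if $i$ and $i+1$ are in the same block},\\
\psi_{i+1}^{-1}\circ\tau_i\circ\psi_i\circ\theta_i&\text{otherwise.}
\end{cases}
\]
Since blocks are intervals, $\theta_i$ depends only on the block of $i$. By \eqref{eq:psi} and Lemma~\ref{lem:mp}, each $\theta_i$ preserves the restriction of each $\nu_\mu$ to $Z$.

Do this for every base, and define
\[
\phi_n(g_iz)=g_i\theta_i(z),\qquad\text{so that}\qquad h_{n+1}(g_iz)=\psi_i(\theta_i(z)).
\]
Then $\phi_n$ is a homeomorphism of $Y$ that preserves each $\nu_\mu$. This gives (I$_{n+1}$). It maps each level onto itself, which gives (III$_n$). The maps $h_n$ and $h_{n+1}$ send each level onto the same set, so the diameter bounds give (V$_n$).

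For (IV$_n$), let $y\in U_n(g)\cap U_{n+1}(g)$. Then $y=g_iz$ and $gy=g_{i'}z$ for a single point $z$ of some base, with $i$ and $i'$ in the same block. By freeness $g_{i'}=gg_i$. Hence
\[
\phi_n(gy)=g_{i'}\theta_{i'}(z)=gg_i\theta_i(z)=g\phi_n(y).
\]

For (II$_{n+1}$), by transitivity it suffices to show that $h_{n+1}(g_iz)\fw h_{n+1}(g_{i+1}z)$. If $i$ and $i+1$ are in the same block, these two points are $h_n(g_iz')$ and $h_n(g_{i+1}z')$, where $z'=\theta_i(z)$. So \eqref{eq:block} and (II$_n$) apply. Otherwise $h_{n+1}(g_{i+1}z)=\tau_i(h_{n+1}(g_iz))$, and $\tau_i$ is forward. This completes the induction.

\subsection*{Step 3: the limit}
By (V$_n$), the maps $h_n$ converge to a homeomorphism $h$ with $\dist(h,f)\le\eta$. By (I$_n$) and uniform convergence, $h_*\nu_\mu=\mu$. This proves (ii). We now show that
\begin{equation}\label{eq:mono}
y<_\infty y'\quad\Longrightarrow\quad h(y)\fw h(y').
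\end{equation}

Fix $m\ge0$ and $g\in H$, and put $\Pi_m=(h_m\times h_m)(P_m)$. This is a compact subset of $X\times X$. By (II$_m$), every $(x,x')\in\Pi_m$ satisfies $x\fw x'$. We claim that, for all $n\ge m$,
\begin{equation}\label{eq:trap}
(h_n(y),h_n(gy))\in\Pi_m\quad\text{for every }y\in\bigcap_{j=m}^nU_j(g).
\end{equation}
For $n=m$ this is the definition of $\Pi_m$. Assume it for $n$, and let $y\in\bigcap_{j=m}^{n+1}U_j(g)$. By (III$_n$), the point $\tilde y=\phi_n(y)$ lies in $\bigcap_{j=m}^nU_j(g)$. By (IV$_n$),
\[
(h_{n+1}(y),h_{n+1}(gy))=(h_n(\tilde y),h_n(g\tilde y))\in\Pi_m .
\]
This proves \eqref{eq:trap}.

Now let $y<_\infty gy$. By Lemma~\ref{lem:order}(c), there is $m$ with $y\in U_j(g)$ for all $j\ge m$. Since $\Pi_m$ is closed, letting $n\to\infty$ in \eqref{eq:trap} gives $(h(y),h(gy))\in\Pi_m$. This proves \eqref{eq:mono}.

\subsection*{Step 4: the cocycle}
By Lemma~\ref{lem:order}(d), each $y$ has a successor $y^+$ in its orbit for the order $<_\infty$. Using \eqref{eq:mono}, let $\gamma(y)$ be the first element of $C$, in a fixed enumeration, with $h(y^+)=\gamma(y)h(y)$. If $y_0<_\infty y_1<_\infty\dots<_\infty y_k$ are consecutive points of an orbit, put
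\[
\omega(y_0,y_k)=\gamma(y_{k-1})\cdots\gamma(y_0),\qquad \omega(y_k,y_0)=\omega(y_0,y_k)^{-1},
\]
where the empty product is the identity. For $y,y',y''$ in one orbit we then have
\[
h(y')=\omega(y,y')h(y),\qquad \omega(y,y'')=\omega(y',y'')\,\omega(y,y'),
\]
and $\omega(y,y')\in C$ whenever $y<_\infty y'$. So $p(h(y),g)=\omega(y,gy)$ defines a speedup cocycle for $hSh^{-1}$. Since $y<_\infty vy$ for $v\in V$, it satisfies (i). \qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). This is the argument of \cite[Lemma 3.1]{JM}. If $F^{-1}SF$ is a speedup of $T$, then by Lemma~\ref{lem:mp} it preserves every $\mu\in\M(T)$. So $F_*\M(T)\subseteq\M(S)$.

(3)$\Rightarrow$(1). We check the hypotheses of Theorem~\ref{thm:general}. For a minimal action of an abelian group, the fixed set of a group element is closed and invariant, so it is empty or the whole space. Thus the quotient of the group by the kernel of the action acts freely.

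The action $T$ has comparison by (E2). The cone $C$ is a semigroup. Every $u\in C$ is an axis, since $u+\gamma/k$ lies in the defining open cone for all large $k$. In particular $C$ generates $\Z^a$ as a group. The quotient of $\Z^a$ by the kernel of $T$ is infinite, because the orbits are infinite. So some $u\in C$ has infinite order in this quotient, and then $T^u$ has no periodic points.

Let $\Lambda=\{v\in\Z^b:S^v=\id\}$ and $H=\Z^b/\Lambda$. Under either hypothesis on $S$, the group $H$ acts freely on $Y$. Let $V\subseteq H$ be the image of $\{e_1,\dots,e_b\}$, and let $\Delta\subseteq\R^b$ be the convex hull of the $e_j$. The real span of $\Lambda$ does not meet $\Delta$. Otherwise the intersection would be a nonempty rational polytope. It would contain a rational point, and a positive integer multiple of that point would be a positive period. By separation, there is a linear functional that vanishes on $\Lambda$ and is strictly positive on $\Delta$. It induces the required homomorphism $\ell:H\to\R$.

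Apply Theorem~\ref{thm:general} with $f=F^{-1}$, and pull the cocycle back along $\Z^b\to H$. This exhibits $hSh^{-1}$ as a $C$-speedup of $T$.

(3)$\Leftrightarrow$(4). Let $S$ be minimal. By (E3) there are minimal homeomorphisms $T'$ of $X$ and $S'$ of $Y$ with the same orbits as $T$ and $S$. By Lemma~\ref{lem:mp}, $\M(T')=\M(T)$ and $\M(S')=\M(S)$. Conditions (3) and (4) depend only on the two spaces and these sets of measures. So they are equivalent by (E4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By Lemma~\ref{lem:mp}, an orbit equivalence carries $\M(T)$ onto $\M(S)$. So condition (3) of Theorem~\ref{thm:main} holds.

(b) We count ergodic measures, as is done for $\Z$-actions in \cite{Ash,AO}. Suppose $S$ is conjugate to a speedup of $T$, and let $F$ be as in (3). Let $\mu_1,\dots,\mu_k$ be the ergodic measures of $T$. The measures $F_*\mu_i$ are mutually singular, so their ergodic decompositions use pairwise disjoint nonempty sets of ergodic measures of $S$. Since $S$ has only $k$ ergodic measures, these are exactly the $F_*\mu_i$. Hence $F_*\M(T)=\M(S)$, and (E3) gives an orbit equivalence.

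(c) Let $S'$ be a minimal homeomorphism of $Y$ with $\M(S')=\M(S)$, as above. Apply Theorem~\ref{thm:general} with $S'$ in place of $T$, and with $C=\Z_{>0}$, $V=\{e_1,\dots,e_b\}$ and $f=\id$. By (i) and (ii), the homeomorphism $R=h^{-1}S'h$ has the required properties.
\end{proof}

\end{document}
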